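\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\def\RR{\mathbb R}
\def\SS{\mathbb S}
\def\dist{\operatorname{dist}}
\def\qed{\hfill\rule{2mm}{2mm}\medskip}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}\\}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{\bf Non-convex level sets for bistable travelling fronts in an arbitrary space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract:} We show that the sublevel sets of curved travelling fronts of a bistable reaction-diffusion equation need not be convex. Let $f_0$ be a bistable nonlinearity with planar speed $c_0>0$, let $N\ge2$ and $c>2c_0/\sqrt3$. We construct a smooth bistable $f$, arbitrarily close to $f_0$ in H\"older norm, for which every front of speed $c$ in $\RR^N$ has a non-convex sublevel set. No symmetry is assumed, so that V-shaped, conical and pyramidal fronts are all covered. For axisymmetric fronts, the constant $2/\sqrt3$ can be replaced by one that tends to $1$ as $N\to\infty$.}

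\section{Introduction}

\subsection{Setting of the problem}

This paper is about the shape of the travelling fronts of
$$\partial_tv=\Delta v+f(v),\qquad x=(x',z)\in\RR^{N-1}\times\RR,\quad N\ge2.$$
We call $f\in C^\infty([0,1])$ \emph{bistable} if
\begin{description}
\item[\tt i.] $f(0)=f(1)=0$, $f'(0)<0$ and $f'(1)<0$,
\item[\tt ii.] for some $\theta\in(0,1)$, $f<0$ on $(0,\theta)$, $f>0$ on $(\theta,1)$ and $f'(\theta)>0$,
\item[\tt iii.] $\int_0^1f>0$.
\end{description}
There is then a unique number $c_f$, the \emph{planar speed}, for which
\begin{equation}\label{planar}
\phi''-c_f\phi'+f(\phi)=0,\qquad \phi'>0,\qquad\phi(-\infty)=0,\quad\phi(+\infty)=1
\end{equation}
has a solution, and $c_f>0$; see \cite{FM}.

A solution $v=u(x',z+ct)$ moving with speed $c>0$ satisfies
\begin{equation}\label{eq}
Lu+f(u)=0,\quad 0<u<1\quad\mbox{in }\RR^N,\qquad\mbox{where } L=\Delta-c\,\partial_z .
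\end{equation}
By a \emph{front of speed $c$} we mean a classical solution of \eqref{eq} such that
\begin{equation}\label{limits}
\lim_{z\to-\infty}u(x',z)=0\ \mbox{ for every }x',\qquad \lim_{z\to+\infty}\ \inf_{x'}u(x',z)=1.
\end{equation}
The second condition rules out tilted planar waves. A function $u$ on a convex set is \emph{quasiconvex} if all the sets $\{u<t\}$ are convex. The question is whether fronts are quasiconvex. When the level sets are graphs $z=\phi_t(x')$, it asks whether the functions $\phi_t$ are concave.

\subsection{Connection with known results on convexity}

Let $c>c_f$ and $\sin\alpha=c_f/c$ with $\alpha\in(0,\pi/2)$. Hamel, Monneau and Roquejoffre \cite{HMR1} proved that, in every dimension, there is a front of speed $c$ which depends only on $(|x'|,z)$, increases with $z$, and whose level sets have asymptotic slope $-\cot\alpha$. For $N=2$ this is the V-shaped front, also obtained by Ninomiya and Taniguchi \cite{NT}. Uniqueness and asymptotics are studied in \cite{HMR2}. For $N\ge3$ there are many other fronts of the same speed. They can be attached to convex pyramids \cite{T1,KT}, or to convex compact subsets of $\RR^{N-1}$ \cite{T2}.

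There are good reasons to expect quasiconvexity. All these fronts are modelled on convex sets. Wang \cite{W} showed that the level sets of fronts are governed at large scales by an eikonal equation, whose entire solutions are concave. For the sharp interface model, the forced mean curvature motion, every homogeneous solution of the eikonal equation is the asymptotic shape of a concave travelling graph \cite{MRR}. For equation \eqref{eq} itself, we have found in the literature neither a proof of quasiconvexity nor a counterexample.

More is known for Dirichlet problems. Positive results in convex rings include \cite{CS,K}. Counterexamples were given by Monneau and Shahgholian \cite{MS}, using free boundaries of Acker \cite{A}, then by Hamel, Nadirashvili and Sire \cite{HNS}, and recently by Zhang \cite{Z} for stable solutions with $f(u)=e^u$. Each of them relies on a suitable choice of the domain. In \eqref{eq} there is no domain to choose, since a front selects its own shape.

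\subsection{Main results}

The answer to the question is negative, and one nonlinearity can defeat all the fronts of a given speed at once.

\begin{thm}{\bf(Non-convexity of all fronts of a given speed)}\label{th1}\\
Let $N\ge2$, let $f_0$ be bistable with planar speed $c_0$, and let $c>2c_0/\sqrt3$. For any $\varepsilon>0$ and $\sigma\in(0,1)$, there is a bistable $f$ with
\begin{equation}\label{close}
f=f_0\mbox{ on }[\varepsilon,1],\qquad\|f-f_0\|_{C^{0,\sigma}([0,1])}\le\varepsilon,\qquad|c_f-c_0|\le\varepsilon,\qquad c_f<c,
\end{equation}
such that no front of speed $c$ in $\RR^N$ is quasiconvex.
\end{thm}

Since $c_f<c$, such fronts exist by \cite{HMR1}. One may take for $f_0$ the Allen--Cahn--Nagumo nonlinearity $u(1-u)(u-\theta)$ with $0<\theta<1/2$. In the plane, the condition on $c$ says that the V-shaped front has an opening angle smaller than $120^\circ$.

With axial symmetry we can treat wider openings. For $n\ge2$ and $\alpha\in(0,\pi/2)$, set
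$$K_n(\alpha)=\{(x',z)\in\RR^{n-1}\times\RR\ |\ z<-(\cot\alpha)|x'|\}.$$
Let $\beta_n(\alpha)$ be the degree of the positive homogeneous harmonic function in $K_n(\alpha)$ that vanishes on the boundary. The function $\beta_n$ is continuous and decreases from $+\infty$ to $1$. We define $\alpha_n$ by $\beta_n(\alpha_n)=3/2$. Since $\beta_2(\alpha)=\pi/(2\alpha)$, we have $\alpha_2=\pi/3$, and $\alpha_n\ge\pi/3$ by inclusion of cones. The harmonic polynomial $nz^2-|x|^2$ shows that $\beta_n(\alpha)=2$ when $\cos\alpha=1/\sqrt n$. Thus $\sin\alpha_n>\sqrt{1-1/n}$.

\begin{thm}{\bf(Axisymmetric fronts in dimension $N$)}\label{th2}\\
Let $N\ge2$, let $f_0$ be bistable with planar speed $c_0$, and let $c>c_0/\sin\alpha_N$. This holds in particular if $c\ge c_0\sqrt{N/(N-1)}$. For any $\varepsilon>0$ and $\sigma\in(0,1)$, there is a bistable $f$ satisfying \eqref{close} such that no front of speed $c$ depending only on $(|x'|,z)$ is quasiconvex.
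\end{thm}

So every speed $c>c_0$ gives non-convex conical fronts in large enough dimension.

\begin{rem}
The nonlinearity $f$ depends on $N$ and $c$, and it is not close to $f_0$ in $C^1$. We prove nothing about $f_0$ itself. We also do not decide whether V-shaped fronts of opening at least $120^\circ$ are quasiconvex for every bistable $f$.
\end{rem}

We modify $f_0$ near $0$ in two ranges of values. In the upper range the absorption is very strong, so that $-\log u$ is essentially a large multiple of the distance to a level set. If $u$ were quasiconvex, the eikonal equation would force the deeper level sets to have a sharp tip, with a straight half-line of the boundary issuing from it. In the lower range we place a thin absorbing layer. Its thickness along the half-line is a decreasing function of $m(s)^2$, where $m(s)$ is the slope of the solution just beyond the layer, at distance $s$ from the tip. Convexity would require $m(s)^2$ to be at least of order $s$ for small $s$. But $m(s)^2=o(s)$ when the harmonic exponent of the tip exceeds $3/2$.

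Several ingredients come from earlier work. Concentrating the reaction near one level is an idea of \cite{MS}. Testing convexity at three points by comparison with one-dimensional profiles is done in \cite{HNS,Z}. Corners produce non-convex level sets of Robin eigenfunctions in \cite{ACH}. The link between strong absorption and distance goes back to Varadhan \cite{V}. We use exponentials and their spherical averages as barriers, and describe solutions of the eikonal equation as infima of planes; both techniques appear in \cite{MRR}.

Section \ref{s2} contains the barriers. Section \ref{s3} treats a Dirichlet problem in a convex set with a tip. The nonlinearities are built in section \ref{s4}, and the tip is obtained in section \ref{s5}. Section \ref{s6} proves both theorems. An elementary Laplace estimate is recalled in the appendix. Standard elliptic theory \cite{GT} is used throughout.

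\section{Comparison principle and exponential barriers}\label{s2}

\begin{lm}{\bf(Maximum principle in unbounded sets)}\label{mp}\\
Let $O$ be open and $\kappa>0$. Let $w\in C(\overline O)\cap H^1_{loc}(O)$ be bounded from above, with $w\le0$ on $\partial O$ and $Lw\ge\kappa w$ weakly in $\{w>0\}$. Then $w\le0$ in $O$.
\end{lm}

\noindent\textbf{Proof of Lemma \ref{mp}.}\\
For small $a>0$, the function $\Theta=\exp(a\sqrt{1+|x|^2})$ satisfies $L\Theta\le\kappa\Theta$. For $\delta>0$, the open set $\{w>\delta\Theta\}$ is relatively compact in $O$, so it is empty by the weak maximum principle. Let $\delta\to0$.\qed

In particular, if $g'\ge1$, then a bounded sub-solution and a bounded super-solution of $Lv=g(v)$ that are ordered on $\partial O$ are ordered in $O$.

\begin{lm}{\bf(Exponential bounds)}\label{exp}\\
Let $A,a>0$ and $w\in C^2(\RR^N)$.\\
{\bf i)} Assume that $w\ge0$, that $Lw\le A^2w$ in $O=\{w<a\}$, and that $O\subset\{x\cdot\nu<t\}$ for a unit vector $\nu$. Then
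$$w(x)\ge a\,e^{-(A+c)(t-x\cdot\nu)_+},\qquad x\in\RR^N.$$
{\bf ii)} Assume that $w\le a$ and $Lw\ge A^2w$ in a ball $B(y,R)$. Set $\mu=\sqrt{A^2+c^2/4}-c/2$, so that $A-c/2\le\mu\le A$. Then
$$w(y)\le C_N\,a\,(1+\mu R)^Ne^{-\mu R}.$$
\end{lm}

\noindent\textbf{Proof of Lemma \ref{exp}.}\\
The function $E=ae^{(A+c)(x\cdot\nu-t)}$ satisfies $LE\ge A^2E$, and $E\le a$ on $\overline O$. Lemma \ref{mp}, applied to $E-w$, gives i) in $O$. Outside $O$ there is nothing to prove.

For ii), let $\varsigma$ be the uniform probability measure on $\SS^{N-1}$ and
$$\Phi(x)=\int_{\SS^{N-1}}e^{\mu(x-y)\cdot\omega}\,d\varsigma(\omega).$$
Then $L\Phi\le(\mu^2+c\mu)\Phi=A^2\Phi$ and $\Phi(y)=1$. On $\partial B(y,R)$, $\Phi$ equals a constant $\Phi_R$. Hence $w\le a\Phi/\Phi_R$ in the ball, and Lemma \ref{laplace} bounds $\Phi_R$ from below.\qed

\section{The Dirichlet problem in a convex set with a tip}\label{s3}

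In this section $c>0$ and $\alpha\in(0,\pi/2)$ are fixed. We write $K_n=K_n(\alpha)$ and $K=K_N$. With $e_1$ the first horizontal basis vector, we set
$$\tau=((\sin\alpha)e_1,-\cos\alpha),\qquad\nu=((\cos\alpha)e_1,\sin\alpha).$$
For $s>0$ the point $s\tau$ lies on $\partial K_n$, and $\nu$ is the outer normal there.

\subsection{The linear problem in a circular cone}

Let $V_n$ be the bounded solution of
$$LV_n=V_n\ \mbox{ in }K_n,\qquad V_n=1\ \mbox{ on }\partial K_n.$$
It is given by Perron's method: $1$ is a super-solution, and $e^{(1+c)x\cdot\xi}$ is a sub-solution for every outer unit normal $\xi$ of $K_n$. It is unique by Lemma \ref{mp}, satisfies $0<V_n<1$, and is smooth up to the boundary away from the origin. Thus $\nabla V_n(s\tau)=m_n(s)\nu$, and $m_n(s)>0$ by Hopf's lemma.

\begin{lm}{\bf(Properties of $V_n$)}\label{cone}\\
{\bf i)} If $\alpha<\alpha_n$, then $m_n(s)^2=o(s)$ as $s\to0$.\\
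{\bf ii)} The function $V_2(x_1,z)$ is nondecreasing in $x_1\ge0$.
\end{lm}

\noindent\textbf{Proof of Lemma \ref{cone}.}\\
Choose $\alpha'\in(\alpha,\alpha_n)$, set $\beta'=\beta_n(\alpha')$, and fix $\beta$ with $3/2<\beta<\min(2,\beta')$. Let $r^{\beta'}\varphi(x/r)$, $r=|x|$, be the positive harmonic function in $K_n(\alpha')$ vanishing on its boundary. The function $\varphi$ is smooth and bounded away from $0$ on $\overline{K_n}\cap\SS^{n-1}$. For $\psi=r^\beta\varphi$ we have in $K_n$
$$-L\psi=\big(\beta'(\beta'+n-2)-\beta(\beta+n-2)\big)r^{\beta-2}\varphi+O(r^{\beta-1}).$$
So $-L\psi\ge1$ in $K_n\cap B(0,r_0)$ for some $r_0>0$. The function $w=1-V_n$ satisfies $0\le w\le1$ and $0\le-Lw\le1$, and vanishes on $\partial K_n$. By the maximum principle, $w\le C\psi\le C'r^\beta$ in $K_n\cap B(0,r_0)$. The boundary gradient estimate for $X\mapsto w(s\tau+sX)$ near $X=0$ now gives
$$s\,m_n(s)\le C''(s^\beta+s^2)$$
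for small $s$. Since $2\beta-2>1$, this proves i).

For ii), fix $a>0$ and apply Lemma \ref{mp} to $V_2(2a-x_1,z)-V_2(x_1,z)$ in $K_2\cap\{x_1>a\}$. This function is nonpositive on the boundary, hence everywhere.\qed

\subsection{Sub and super-solutions}

Let $\Sigma$ be a nonempty compact subset of $\SS^{N-2}$, and set
$$h_\Sigma(x')=\max_{\omega\in\Sigma}x'\cdot\omega,\qquad W_\Sigma=\{z<-(\cot\alpha)h_\Sigma(x')\}.$$
We say that an open convex set $\mathcal C$ is a \emph{tip} if there is such a $\Sigma$ with
\begin{equation}\label{tip}
h_\Sigma\ge0\quad\mbox{and}\quad K\subset\mathcal C\subset W_\Sigma.
\end{equation}
After an orthogonal change of the variable $x'$, we may assume that $e_1\in\Sigma$. Then
$$K\subset\mathcal C\subset\{x\cdot\nu<0\},$$
so the half-line $\RR_+\tau$ lies on $\partial\mathcal C$.

Fix once and for all $G\in C^\infty(\RR)$ with $G=0$ on $(-\infty,0]$, $0<G'\le1$ on $(0,+\infty)$ and $G'=1$ on $[1,+\infty)$. Then $(y-1)_+\le G(y)\le y_+$. For $\lambda\ge1$ define
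$$g_\lambda(v)=v+\lambda G\big(\lambda(v-1)\big),\qquad b=1+\frac1\lambda,\qquad M=\lambda+1+c.$$
We consider solutions $v\in C^2(\mathcal C)\cap C(\overline{\mathcal C})$ of
\begin{equation}\label{dir}
Lv=g_\lambda(v),\quad0\le v\le b\quad\mbox{in }\mathcal C,\qquad v=b\ \mbox{ on }\partial\mathcal C.
\end{equation}

\begin{lm}{\bf(Barriers for \eqref{dir})}\label{barrier}\\
Let $\mathcal C$ be a tip with $e_1\in\Sigma$, and let $v$ solve \eqref{dir}. Then
$$\underline V+\frac1\lambda e^{Mx\cdot\nu}\le v\ \mbox{ in }\mathcal C,\qquad v\le V_N+\frac1\lambda\ \mbox{ in }K,$$
where $\underline V(x)=V_2(h_\Sigma(x'),z)$. If $\mathcal C=K$, one may also take $\underline V=V_N$.
\end{lm}

\noindent\textbf{Proof of Lemma \ref{barrier}.}\\
The function $V_N+1/\lambda$ is a super-solution in $K$ and equals $b$ on $\partial K$. This gives the upper bound.

Next we check that $L\underline V\ge\underline V$ weakly. This is clear for $V_N$. In the other case, let $h_\delta\ge0$ be a mollification of $h_\Sigma$. It is smooth and convex, and $|\nabla h_\delta|\to|\nabla h_\Sigma|=1$ boundedly almost everywhere. On a compact subset of $W_\Sigma$ and for small $\delta$,
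$$L\big[V_2(h_\delta,z)\big]=V_2+\big(|\nabla h_\delta|^2-1\big)\partial_1^2V_2+(\Delta h_\delta)\,\partial_1V_2.$$
The last term is nonnegative by Lemma \ref{cone} ii), and the middle one tends to $0$ in $L^1$. The claim follows.

Finally, $E=\lambda^{-1}e^{Mx\cdot\nu}$ satisfies $LE\ge(1+\lambda^2)E$. Since $\underline V\le1$ and $G(y)\le y_+$,
$$L(\underline V+E)\ge\underline V+(1+\lambda^2)E\ge g_\lambda(\underline V+E).$$
As $\underline V+E\le b$ on $\overline{\mathcal C}$, Lemma \ref{mp} gives the lower bound.\qed

\subsection{A non-convex level set}

\begin{prop}{\bf(Non-convexity near a tip)}\label{main}\\
{\bf i)} If $\alpha<\pi/3$, there is $\lambda\ge1$ such that, whatever the tip $\mathcal C$, no solution of \eqref{dir} is quasiconvex.\\
{\bf ii)} If $\alpha<\alpha_N$, there is $\lambda\ge1$ such that no solution of \eqref{dir} with $\mathcal C=K$ is quasiconvex.
\end{prop}

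\noindent\textbf{Proof of Proposition \ref{main}.}\\
Suppose that there are $\lambda_j\to\infty$, tips $\mathcal C_j$ with $e_1\in\Sigma_j$ (equal to $K$ in case ii)), and quasiconvex solutions $v_j$. Set $m_-=m_N$. Set $m_+=m_2$ in case i) and $m_+=m_N$ in case ii). By Lemma \ref{cone},
\begin{equation}\label{small}
m_+(s)^2=o(s)\quad\mbox{as }s\to0.
\end{equation}

\step{Step 1: One-dimensional profiles}
Let $\Gamma(y)=\int_0^yG$. For $m>0$, define $Y_m$ on $[0,+\infty)$ by
$$Y_m'=-\sqrt{m^2+2\Gamma(Y_m)},\qquad Y_m(0)=1.$$
Then $Y_m''=G(Y_m)$. Once $Y_m$ has reached $0$ it is affine with slope $-m$, so $Y_m(t)+mt$ is bounded. The decreasing function $Y_m$ takes the value $1/2$ at
$$t=\ell(m):=\int_{1/2}^1\frac{dy}{\sqrt{m^2+2\Gamma(y)}}.$$
Since $\Gamma>0$ on $[1/2,1]$, the function $\ell$ is finite and strictly decreasing on $[0,+\infty)$, and
\begin{equation}\label{ell}
\ell(m)\ge\ell(0)-C_0m^2
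\end{equation}
for some constant $C_0$.

\step{Step 2: Blow-up at a point of the half-line}
Fix $s>0$. Write $t=-X\cdot\nu$ and
$$y_j(X)=\lambda_j\big(v_j(s\tau+X/\lambda_j)-1\big).$$
Since $K\subset\mathcal C_j$, the function $y_j$ is defined on any given compact subset of $H=\{t>0\}$ for large $j$. It satisfies
$$\Delta y_j-\frac c{\lambda_j}\partial_zy_j=G(y_j)+O(1/\lambda_j).$$
Near $s\tau$ we have $0<x_1\le h_{\Sigma_j}(x')$, hence $V_2(h_{\Sigma_j}(x'),z)\ge V_2(x_1,z)$. So Lemma \ref{barrier} gives, locally uniformly in $H$,
$$e^{-t}-m_+(s)t-o(1)\le y_j\le1-m_-(s)t+o(1).$$
By interior estimates, any subsequence has a further subsequence converging locally uniformly to a solution $Y$ of
$$\Delta Y=G(Y),\qquad e^{-t}-m_+(s)t\le Y\le1-m_-(s)t\quad\mbox{in }H.$$
Since $G$ is nondecreasing, $(Y-Y_{m_-(s)})_+$ and $(Y_{m_+(s)}-Y)_+$ are subharmonic in $H$. They are bounded and vanish on $\partial H$, so they are zero by the Phragm\'en--Lindel\"of principle. Thus $Y_{m_+(s)}(t)\le Y\le Y_{m_-(s)}(t)$.

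Put $P_j(s,t)=s\tau-t\nu/\lambda_j$ and $\gamma_j=1+1/(2\lambda_j)$. We have shown that, for fixed $s,t>0$ and all large $j$,
\begin{equation}\label{depth}
\left\{\begin{array}{ll}
v_j(P_j(s,t))<\gamma_j&\mbox{if }t>\ell(m_-(s)),\\[2pt]
v_j(P_j(s,t))>\gamma_j&\mbox{if }t<\ell(m_+(s)).
\end{array}\right.
\end{equation}

\step{Step 3: Three points}
Let $\delta_0=\ell(0)-\ell(m_-(1))>0$. By \eqref{small}, we can fix $s\in(0,1)$ such that $C_0m_+(s)^2<s\delta_0/4$. By \eqref{depth}, for large $j$ the two points
$$P_j\big(s/2,\ \ell(0)\big)\qquad\mbox{and}\qquad P_j\big(1,\ \ell(0)-\delta_0/2\big)$$
belong to $\{v_j<\gamma_j\}$. The map $P_j$ is linear, so the segment joining them contains $P_j(s,t_*)$, where
$$t_*=\ell(0)-\frac{s/2}{1-s/2}\,\frac{\delta_0}2\le\ell(0)-\frac{s\delta_0}4<\ell(m_+(s)).$$
The last inequality comes from \eqref{ell}. By \eqref{depth}, $v_j(P_j(s,t_*))>\gamma_j$ for large $j$. This contradicts the quasiconvexity of $v_j$.\qed

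\section{Construction of the nonlinearities}\label{s4}

From now on $N$, $f_0$ and $c$ are as in Theorem \ref{th1} or Theorem \ref{th2}, and
$$\sin\alpha=c_0/c.$$
Thus $\alpha<\pi/3$ in the first case and $\alpha<\alpha_N$ in the second. We fix the corresponding $\lambda$ given by Proposition \ref{main}; this also fixes $b$ and $M$. We fix $\gamma\in(0,\theta)$ and $\kappa\in(0,1]$ such that $f_0'\le-\kappa$ on $[0,\gamma]$, where $\theta$ is the middle zero of $f_0$.

For large integers $k$, set
$$\eta_k=e^{-k},\qquad\varepsilon_k=e^{-k-k^5},\qquad H_k(v)=k^{-3}G\big(k^9(v-b)\big).$$
Notice that
\begin{equation}\label{H}
k^6(v-b-k^{-9})_+\le H_k(v)\le k^6(v-b)_+ .
\end{equation}
Let $\chi:\RR\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,+\infty)$. We define
$$f_k(u)=-\chi\Big(\frac u{\eta_k}\Big)\,\varepsilon_k\,(g_\lambda+H_k)\Big(\frac u{\varepsilon_k}\Big)+\Big(1-\chi\Big(\frac u{\eta_k}\Big)\Big)f_0(u).$$

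\begin{lm}{\bf(Identification of the speed)}\label{ode}\\
Let $s\ge0$, and let $\phi:\RR\to[0,1]$ be a nondecreasing solution of $\phi''-s\phi'+f_0(\phi)=0$ with $\phi(0)=\gamma$. Then $s=c_0$.
\end{lm}

\noindent\textbf{Proof of Lemma \ref{ode}.}\\
At $\pm\infty$, $\phi'$ tends to $0$ and $\phi$ tends to zeros of $f_0$. So $\phi(-\infty)=0$ and $l=\phi(+\infty)\in\{\theta,1\}$. Multiplying the equation by $\phi'$ gives $\int_0^lf_0=s\int_\RR\phi'^2\ge0$, which excludes $l=\theta$. Moreover $\phi'>0$ by the strong maximum principle. The uniqueness of the speed in \eqref{planar} concludes.\qed

\begin{lm}{\bf(Properties of $f_k$)}\label{fk}\\
For large $k$, $f_k$ is bistable, $f_k=f_0$ on $[2\eta_k,1]$, and $f_k(u)\le-\kappa u$ on $[0,\gamma]$. Moreover $f_k\to f_0$ in $C^{0,\sigma}([0,1])$ for every $\sigma\in(0,1)$, and $c_{f_k}\to c_0$.
\end{lm}

\noindent\textbf{Proof of Lemma \ref{fk}.}\\
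We have $(g_\lambda+H_k)(v)\ge v$, with equality for $v\le1$. So $f_k'(0)=-1$ and $f_k(u)\le-\kappa u$ on $[0,\gamma]$. On $[0,2\eta_k]$ we have $|f_k-f_0|\le Ck^6e^{-k}$ and $|f_k'-f_0'|\le Ck^6$. By interpolation,
$$\|f_k-f_0\|_{C^{0,\sigma}}\le Ck^6e^{-(1-\sigma)k}.$$
It follows that $f_k$ is bistable for large $k$.

Let $\phi_k$ solve \eqref{planar} for $f_k$, with $\phi_k(0)=\gamma$. With $A_0=\sup_{(0,1]}f_0(u)/u$, we have $f_k(u)\le A_0u$. The function $q=\phi_k'/\phi_k$ therefore satisfies
$$q'\ge-q^2+c_{f_k}q-A_0.$$
Its limit at $-\infty$ is larger than $c_{f_k}$, and its limit at $+\infty$ is $0$. At the first point where $q=c_{f_k}/2$ we have $q'\le0$, whence $c_{f_k}^2\le4A_0$. So the speeds are bounded. Passing to the limit in \eqref{planar} along subsequences, Lemma \ref{ode} shows that $c_{f_k}\to c_0$.\qed

\section{Eikonal equation and formation of a tip}\label{s5}

In this section we assume that, for infinitely many $k$, there is a quasiconvex front $u_k$ of speed $c$ for $f_k$. We pass to subsequences without changing notation. Set
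$$\Omega_k=\{u_k<\eta_k\},\qquad S=\{((\cos\alpha)\omega,\sin\alpha)\ |\ \omega\in\SS^{N-2}\}.$$
Thus $S$ is the set of unit vectors $\xi$ with $c\,\xi_N=c_0$.

The set $\Omega_k$ is open and convex. By \eqref{limits}, $z$ is bounded from above on $\Omega_k$, and $\Omega_k$ contains a lower half of each vertical line. By convexity it contains arbitrarily large balls.

\subsection{Normals at flat points}

\begin{lm}{\bf(Large interior balls touch with normal in $S$)}\label{flat}\\
Assume that $B(y_k,R_k)\subset\Omega_k$ and $q_k=y_k+R_k\xi_k\in\partial\Omega_k$, where $|\xi_k|=1$ and $R_k/k\to\infty$. Then every limit point $\xi$ of $(\xi_k)$ belongs to $S$.
\end{lm}

\noindent\textbf{Proof of Lemma \ref{flat}.}\\
We may assume that $\xi_k\to\xi$.

\step{Step 1: Transfer to the level $\gamma$}
The convex set $\Omega_k'=\{u_k<\gamma\}$ contains $\overline{\Omega_k}$, and $Lu_k\ge\kappa u_k$ in $\Omega_k'$. Since $u_k(q_k)=e^{-k}$, Lemma \ref{exp} ii) gives $\dist(q_k,\partial\Omega_k')\le Ck$.

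Let $y_k'=(y_k+q_k)/2$ and $R_k'=\dist(y_k',\partial\Omega_k')$. Then $R_k/2\le R_k'\le R_k/2+Ck$. Let $q_k'=y_k'+R_k'\xi_k'$ be a nearest point of $\partial\Omega_k'$. It lies outside $B(y_k,R_k)$, so that
$$\Big|\frac12\xi_k+\frac{R_k'}{R_k}\xi_k'\Big|\ge1.$$
As $R_k'/R_k\to1/2$, we get $\xi_k'\to\xi$.

The tangent hyperplane of $B(y_k',R_k')$ at $q_k'$ supports $\Omega_k'$. Since $\Omega_k'$ contains a downward vertical half-line, the last component of $\xi_k'$ is nonnegative. Hence $\xi_N\ge0$.

\step{Step 2: The limit is planar}
By elliptic estimates and the uniform convergence of $f_k$, a subsequence of $u_k(q_k'+\cdot)$ converges in $C^1_{loc}$ to a quasiconvex solution $0\le U\le1$ of $LU+f_0(U)=0$. The interior balls and the supporting hyperplanes give
$$U\le\gamma\ \mbox{ in }\{x\cdot\xi\le0\},\qquad U\ge\gamma\ \mbox{ in }\{x\cdot\xi\ge0\}.$$
Let $\zeta\perp\xi$. For $t>\gamma$, the open convex set $\{U<t\}$ contains the hyperplane $\xi^\perp$, so it is invariant under translation by $\zeta$. Therefore $w=U-U(\cdot+\zeta)$ vanishes in $\{x\cdot\xi\ge0\}$. In the other half-space, $Lw\ge\kappa w$ wherever $w>0$. Lemma \ref{mp}, applied to $w$ and likewise to $-w$, gives $w=0$. Thus $U(x)=\phi(x\cdot\xi)$, with
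$$\phi''-c\,\xi_N\phi'+f_0(\phi)=0,\qquad\phi(0)=\gamma.$$

\step{Step 3: Conclusion}
Lemma \ref{exp} ii), applied to $U$ in large balls of $\{x\cdot\xi<0\}$, shows that $\phi(-\infty)=0$. A nonnegative quasiconvex function with this limit is nondecreasing. By Lemma \ref{ode}, $c\,\xi_N=c_0$.\qed

\subsection{The inner parallel set at distance $k^2$}

Let $\rho_k=\dist(\cdot,\RR^N\setminus\Omega_k)$. The set $E_k=\{\rho_k>k^2\}$ is nonempty, open and convex, and $z$ is bounded from above on it. Choose $p_k\in\partial E_k$ whose height is at least $\sup_{E_k}z-1/k$.

If $u_k$ is axisymmetric, then $E_k$ contains $(0,z)$ whenever it contains $(x',z)$. In that case we take $p_k$ on the axis.

The functions
$$d_k(x)=\rho_k(p_k+x)-k^2$$
are $1$-Lipschitz and vanish at $0$. Along a subsequence they converge locally uniformly to a function $d$.

For fixed $x$ and large $k$, let $\xi_k(x)$ be the unit vector pointing from $p_k+x$ to a nearest point of $\partial\Omega_k$. By convexity,
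\begin{equation}\label{support}
\Omega_k-p_k\subset\{y\ |\ \xi_k(x)\cdot(y-x)<k^2+d_k(x)\}.
\end{equation}

\begin{prop}{\bf(The limit set is a tip)}\label{limit}\\
The set $\mathcal C=\{d>0\}$ is a tip. If the $u_k$ are axisymmetric, then $\mathcal C=K$.
\end{prop}

\noindent\textbf{Proof of Proposition \ref{limit}.}

\step{Step 1: $d$ is an infimum of planes}
By \eqref{support}, $d_k(y)\le d_k(x)-\xi_k(x)\cdot(y-x)$ for fixed $x,y$ and large $k$. Lemma \ref{flat} applies with $R_k=k^2+d_k(x)$. So for every $x$ there is $\xi(x)\in S$ such that
\begin{equation}\label{plane}
d(y)\le d(x)-\xi(x)\cdot(y-x),\qquad y\in\RR^N.
\end{equation}
In particular $d$ is concave, and $\mathcal C$ is open and convex. Taking $y=0$ gives
\begin{equation}\label{below}
d(x)\ge-\xi(x)\cdot x.
\end{equation}
The right-hand side is positive for $x\in K$. Hence $K\subset\mathcal C$.

\step{Step 2: The planes through the origin}
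Let $\Sigma$ be the set of $\omega\in\SS^{N-2}$ such that
$$d(y)\le-(\cos\alpha)\,y'\cdot\omega-(\sin\alpha)\,y_N\qquad\mbox{for all }y=(y',y_N)\in\RR^N.$$
It is compact, and it is nonempty by \eqref{plane} with $x=0$. By definition, $\mathcal C\subset W_\Sigma$.

The choice of $p_k$ implies that $d\le0$ in $\{z>0\}$, hence in $\{z\ge0\}$. Let $x=(x',0)$ and $t>0$. By \eqref{below}, $\xi(tx)\cdot x\ge0$. By \eqref{plane}, any limit point of $\xi(tx)$ as $t\to0$ has the form $((\cos\alpha)\omega,\sin\alpha)$ with $\omega\in\Sigma$. For this $\omega$ we have $x'\cdot\omega\ge0$. So $h_\Sigma\ge0$, and \eqref{tip} holds.

In the axisymmetric case, $d$ and $\Sigma$ are invariant under the orthogonal group of $\RR^{N-1}$. Then $\Sigma=\SS^{N-2}$ and $W_\Sigma=K$.\qed

\section{Proof of Theorems \ref{th1} and \ref{th2}}\label{s6}

By Lemma \ref{fk}, $f=f_k$ is bistable and satisfies \eqref{close} for all large $k$. If the theorem under consideration were false, there would be a quasiconvex front $u_k$ for every large $k$, axisymmetric in the case of Theorem \ref{th2}. We use the notation of section \ref{s5} and set
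$$v_k(x)=u_k(p_k+x)/\varepsilon_k.$$
Then $\Omega_k-p_k=\{v_k<e^{k^5}\}$, and in this set
\begin{equation}\label{vk}
Lv_k=g_\lambda(v_k)+H_k(v_k).
\end{equation}
We show that $v_k$ converges to a solution of \eqref{dir} in the tip $\mathcal C$ of Proposition \ref{limit}.

\step{Step 1: Convergence inside $\mathcal C$}
Let $w_k=v_k-b-k^{-9}$. By \eqref{H} and \eqref{vk}, $Lw_k\ge k^6w_k$ in $\Omega_k-p_k$. We apply Lemma \ref{exp} ii) with $A=k^3$ and $a=e^{k^5}$, in the ball of centre $x$ and radius $k^2+d_k(x)$. Since $k^3-c/2\le\mu\le k^3$, we obtain, uniformly for $x$ in a compact subset of $\mathcal C$ and for large $k$,
$$w_k(x)\le Ck^{5N}\exp\Big(\frac c2k^2-\big(k^3-\frac c2\big)d_k(x)\Big).$$
On this compact set $d_k$ is bounded from below by a positive constant. Hence $k^6(w_k)_+\to0$ there, and by \eqref{H},
$$0\le v_k\le b+o(1),\qquad0\le H_k(v_k)\le k^{-3}+k^6(w_k)_+\to0.$$
By interior estimates, a subsequence of $(v_k)$ converges in $C^1_{loc}(\mathcal C)$ to a classical solution $v$ of $Lv=g_\lambda(v)$ with $0\le v\le b$. As a limit of quasiconvex functions, $v$ is quasiconvex.

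\step{Step 2: $v_k$ is large beyond the supporting planes of $\mathcal C$}
Let $x_0\in\partial\mathcal C$, so that $d_k(x_0)\to0$. Write $\xi_k=\xi_k(x_0)$. In $\Omega_k-p_k$ we have
$$Lv_k\le(1+\lambda^2+k^6)v_k\le(k^3+\lambda+1)^2v_k.$$
Lemma \ref{exp} i) and \eqref{support} give, for all $y\in\RR^N$,
$$\ln v_k(y)\ge k^5-(k^3+M)\big(k^2+d_k(x_0)-\xi_k\cdot(y-x_0)\big)_+ .$$
Fix $\delta>0$. For large $k$ and all $y$ with $\xi_k\cdot(y-x_0)\ge\delta$, the right-hand side is at least $\delta k^3/2-Mk^2$, which tends to $+\infty$. Therefore, for large $k$,
\begin{equation}\label{half}
\{v_k<b\}\subset\{y\ |\ \xi_k\cdot(y-x_0)<\delta\}.
\end{equation}

\step{Step 3: Boundary values}
In $\{v_k<b\}$ the term $H_k(v_k)$ vanishes, so $Lv_k\le(\lambda+1)^2v_k$ there. Using \eqref{half}, a second application of Lemma \ref{exp} i) gives
$$v_k(y)\ge b\,e^{-M(\delta+|y-x_0|)}.$$
Letting $k\to\infty$ and then $\delta\to0$, we find
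$$b\,e^{-M|y-x_0|}\le v(y)\le b,\qquad y\in\mathcal C.$$
Since $x_0\in\partial\mathcal C$ is arbitrary, $v$ extends continuously to $\overline{\mathcal C}$, with $v=b$ on $\partial\mathcal C$.

\step{Step 4: Conclusion}
The function $v$ is a quasiconvex solution of \eqref{dir} in the tip $\mathcal C$, and $\mathcal C=K$ in the case of Theorem \ref{th2}. This contradicts the choice of $\lambda$ made from Proposition \ref{main}. Both theorems are proved.\qed

\section{Appendix: Laplace's method}

Only a rough lower bound was needed in Lemma \ref{exp}.

\begin{lm}{\bf(Lower bound for a spherical average)}\label{laplace}\\
There is $C_N>0$ such that, for all $X\in\RR^N$,
$$\int_{\SS^{N-1}}e^{X\cdot\omega}\,d\varsigma(\omega)\ge C_N^{-1}(1+|X|)^{-N}e^{|X|}.$$
\end{lm}

\noindent\textbf{Proof of Lemma \ref{laplace}.}\\
Write $X=|X|\omega_0$ with $|\omega_0|=1$. The cap $\{|\omega-\omega_0|\le(1+|X|)^{-1}\}$ has measure at least a dimensional constant times $(1+|X|)^{1-N}$. On this cap, $X\cdot\omega\ge|X|-1$.\qed

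\end{document}
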